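# Sharp Young inequalities for operator convolutions on the affine group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge, Berge, Luef and Skrettingland proved an $L^1$ estimate for the affine convolution of a trace-class operator with an admissible operator. We find the best constants in its $L^r$ versions, and we extend it to all Young exponents. We then determine the best Young constant exactly in two cases: for one-sided Duflo–Moore weights when $p,q\le2\le r$, and for symmetric weights when $7/4\le p,q\le2$. The last result rests on a new weighted inequality for kernels of Schatten-class operators.

## 1. Introduction

We use logarithmic coordinates. The affine group is $\mathbb R^2$ with right Haar measure $dx\,dt$. On $L^2(\mathbb R)$ put
$$U_{x,t}\psi(u)=e^{-2\pi ixe^u}\psi(u+t),\qquad D\psi(u)=e^{u/2}\psi(u).$$
The affine operator convolution of [1] is
$$T\star S(x,t)=\operatorname{tr}(TU_{x,t}^*SU_{x,t}).$$
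For operators, $\|\cdot\|_p$ is the norm of the Schatten class $\mathcal S_p$. Let $\mathcal F$ be the span of the rank-one operators built from functions in $C_c^\infty(\mathbb R)$.

Throughout, $\alpha,\beta\in[0,\frac12]$ are not both zero, and $1/r=\alpha+\beta$. For $1\le p,q<\infty$, let $C_{\alpha,\beta}(p,q)$ be the least constant in
$$\|T\star(D^{2\alpha}SD^{2\beta})\|_{L^r(dx\,dt)}\le C\,\|S\|_p\|T\|_q,\qquad S,T\in\mathcal F.\tag{1}$$
When this constant is finite, the bilinear map extends by continuity to $\mathcal S_p\times\mathcal S_q$. Write
$$A_s=\big(s^{1/s}/s'^{\,1/s'}\big)^{1/2},\qquad A_1=A_\infty=1,\qquad B=A_pA_qA_{r'}.$$
For $1/p+1/q=1+1/r$, the best constant in Young's inequality on $\mathbb R^n$ is $B^n$ [2, 3]. In that case $B<1$ when $p,q>1$.

### Previous results

- The operator orthogonality theorem [1, Theorem 4.3] gives $C_{1/2,1/2}(1,1)=1$. Interpolated $L^r$ bounds, with one operator of trace class, appear in [1, Proposition 4.18]. Halvdansson [4] extended these results to other groups.
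- Enstad and Wendt [5] proved Young's inequality for all exponents, with constant 1 and a one-sided weight, for integrable ergodic actions. They assume that $S$ commutes with $D$. Our $D$ has no eigenvalues, so no nonzero compact operator satisfies this assumption.
- Lieb [6] proved the sharp rank-one inequality for the Heisenberg group. Abreu and Speckbacher [7] gave non-sharp wavelet analogues and identified non-unimodularity as an obstruction.
- Qiu and Xiong [8] proved the sharp Hausdorff–Young inequality for the Weyl transform and the affine group; see also [9]. Combined with Werner's convolution theorem [10], this gives the sharp Young inequality for operator convolution on Euclidean phase space when $p,q\le2\le r$. That convolution theorem fails for the affine Fourier–Wigner transform [1].

Two related preprints are [11], on Young's inequality on locally compact groups, and [12], which appears to concern bosonic systems. I have not seen their full texts and use neither.

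### New results

**Theorem 1.** With the convention $0^0=1$:

**(a)** For all $\alpha,\beta$ as above, $C_{\alpha,\beta}(1,1)=(2\alpha)^\alpha(2\beta)^\beta$. In particular, the inequality
$$\|T\star D^{1/r}SD^{1/r}\|_r\le r^{-1/r}\|S\|_1\|T\|_1$$
holds and is sharp for every $1\le r<\infty$.

Now suppose that $1/p+1/q=1+1/r$.

**(b)** We have $B^2\le C_{\alpha,\beta}(p,q)\le1$. If $\alpha=\beta$, then $C_{\alpha,\beta}(p,q)\le B$.

**(c)** If $p,q\le2\le r$, then $C_{1/r,\,0}(p,q)=(2/r)^{1/r}$.

**(d)** If $\alpha=\beta$ and $7/4\le p,q\le2$, then $C_{\alpha,\beta}(p,q)=B^2$.

The estimate of [1] is the case $r=1$ of (a). Part (c) is the sharp affine form of the Enstad–Wendt inequality, without the commutation assumption.

The best constant depends on where the weight is placed. For $p=q=7/4$ and $r=7$, it is $0.836\ldots$ in (c) and $0.792\ldots$ in (d).

I expect the symmetric constant to equal $B^2$ for all Young exponents, but I have not proved this. Outside the range in (d) and the edges $p=1$ and $q=1$, I prove only the bounds in (b).

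The main tool for (d) is the following inequality.

**Theorem 2.** Let $1<p<2$, $c=1/p$, $d=1-c$ and $\kappa=(c-d)/6$. Let $a,b,m\ge0$ be measurable functions such that
$$\int a(u,w)\,dw\le1,\qquad \int b(v,w)\,dw\le1,\qquad\int m(w)\,dw\le1$$
for almost all $u,v$. Then every $K\in\mathcal F$ satisfies
$$\int m(w)^{c-2\kappa}\,\big\|K(u,u-w)\,a(u,w)^\kappa\,b(u-w,w)^\kappa\big\|_{L^p(du)}\,dw\le A_p\|K\|_p.\tag{2}$$

The version with $\kappa=0$ is dual to an estimate in [8], proved there by a Hessian comparison and a flow related to Janson's [13]. We follow that strategy. The new point is that the weights $a,b$ can be included without increasing the constant. They evolve by heat flow, as in [14].

## 2. Preliminaries

Let $K_1$ be the kernel of $S$, and let $K_2$ be the transposed kernel of $T$. Transposition preserves Schatten norms. The function on the left of (1) is
$$F(x,t)=\iint e^{\alpha u+\beta v}K_1(u,v)K_2(u+t,v+t)\,e^{2\pi ix(e^u-e^v)}\,du\,dv.\tag{3}$$
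For upper bounds we normalize $\|K_1\|_p=\|K_2\|_q=1$ and take singular value decompositions
$$K_1=\sum_j\lambda_j^{1/p}\psi_j(u)\overline{\psi'_j(v)},\qquad K_2=\sum_k\mu_k^{1/q}\phi_k(u)\overline{\phi'_k(v)}.$$
The sums are finite, $\lambda_j,\mu_k>0$, and $\sum\lambda_j=\sum\mu_k=1$. The four systems are orthonormal and lie in $C_c^\infty$. Define
$$W_\alpha(\psi,\phi)(x,t)=\int e^{\alpha u}\psi(u)\phi(u+t)e^{2\pi ixe^u}\,du.$$
Then
$$F=\sum_{j,k}\lambda_j^{1/p}\mu_k^{1/q}\,W_\alpha(\psi_j,\phi_k)\overline{W_\beta(\psi_j',\phi_k')}.\tag{4}$$

Put $\hat g(\xi)=\int g(x)e^{2\pi ix\xi}dx$. Besides the sharp Young inequality on $\mathbb R$, we use three facts.

- **Hausdorff–Young** [2]: $\|\hat g\|_{s'}\le A_s\|g\|_s$ for $1\le s\le2$.
- **Kato–Seiler–Simon** [15, Theorem 4.1]: for $2\le s<\infty$, the operator with kernel $\chi(u)g(u-v)$ has $\mathcal S_s$ norm at most $\|\chi\|_s\|\hat g\|_s$.
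- **Lieb's computation** [6]: for $2\le s\le\infty$,
$$A_{s'}\Big\|\,\|\psi\,\phi(\cdot+t)\|_{s'}\Big\|_{L^s(dt)}\le(2/s)^{1/s}\|\psi\|_2\|\phi\|_2.\tag{5}$$

Inequality (5) is the sharp Young inequality for $|\psi|^{s'},|\phi|^{s'}\in L^{2/s'}$, combined with the identity $A_{s'}\big(A_{2/s'}^2A_{(s/s')'}\big)^{1/s'}=(2/s)^{1/s}$.

Inequality (1) also holds with the pointwise definition of $\star$ whenever $T\in\mathcal S_1$, $S\in\mathcal S_p$, and the form $D^{2\alpha}SD^{2\beta}$ on $C_c^\infty$ is bounded. To see this, compress $S$ to $L^2[-n,n]$, where the weights are bounded, and approximate by elements of $\mathcal F$. As $n\to\infty$, the weighted compressions converge strongly and boundedly. The convolutions therefore converge pointwise, and Fatou's lemma applies.

## 3. Lower bounds

**Rank-one operators.** For a unit vector $\psi\in C_c^\infty$ and $\rho,\eta>0$, put
$$\psi_{\rho,\eta}(u)=(\sqrt\rho/\eta)^{1/2}\,\psi\big(\sqrt\rho\,(u-\log\rho)/\eta\big).$$
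As $\eta\to0$,
$$|W_\alpha(\psi_{\rho,\eta},\psi_{\rho,\eta})(x/\eta,\eta t)|\to\rho^\alpha\Big|\int\psi(y)\psi(y+\sqrt\rho\,t)e^{2\pi i\sqrt\rho\,xy}dy\Big|.$$
As $\psi\to2^{1/4}e^{-\pi y^2}$ in $L^2$, the right side tends to $\rho^\alpha e^{-\pi\rho(x^2+t^2)/2}$.

Take $K_1=K_2=\psi_{\rho,\eta}(u)\overline{\psi_{\sigma,\eta}(v)}$. The map $(x,t)\mapsto(x/\eta,\eta t)$ preserves measure, so Fatou's lemma gives
$$C_{\alpha,\beta}(p,q)\ge\rho^\alpha\sigma^\beta\Big(\frac{2}{r(\rho+\sigma)}\Big)^{1/r}.$$
Letting $(\rho,\sigma)\to(2\alpha,2\beta)$ proves the lower bounds in (a) and (c).

**Thermal states.** Replace each $K_i$ by the unitarily equivalent kernel $\eta^{-1}K_i(u/\eta,v/\eta)$. As $\eta\to0$, $F(x/\eta,\eta t)$ tends to
$$F_0(x,t)=\iint K_1(u,v)K_2(u+t,v+t)e^{2\pi ix(u-v)}du\,dv.$$
Thus $\|F_0\|_r\le C_{\alpha,\beta}(p,q)\|K_1\|_p\|K_2\|_q$. Trace-norm approximation and Fatou's lemma extend this to trace-class kernels.

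For $\nu>\frac12$ consider
$$\Gamma_\nu(u,v)=\nu^{-1/2}e^{-\pi(u+v)^2/(4\nu)-\pi\nu(u-v)^2}.$$
By Mehler's formula its eigenvalues are $(\nu-\frac12)^n(\nu+\frac12)^{-n-1}$, $n\ge0$. Hence $\|\Gamma_\nu\|_1=1$, and $\|\Gamma_\nu\|_p\sim p^{-1/p}\nu^{-1/p'}$ as $\nu\to\infty$.

For $K_i=\Gamma_{\nu_i}$ and $\nu=\nu_1+\nu_2$,
$$F_0=\nu^{-1}e^{-\pi(x^2+t^2)/\nu},\qquad\|F_0\|_r=r^{-1/r}\nu^{-1/r'}.$$
Take $\nu_1=1+N/p'$ and $\nu_2=1+N/q'$, and let $N\to\infty$. When $1/p+1/q=1+1/r$, the ratio $\|F_0\|_r/(\|K_1\|_p\|K_2\|_q)$ tends to $B^2$. This proves the lower bounds in (b) and (d).

## 4. Upper bounds in (a), (b) and (c)

### Part (a)

Let $s=1/\alpha$. After the substitution $y=e^u$, the function $W_\alpha(\psi,\phi)(\cdot,t)$ is the Fourier transform of
$$\mathbf 1_{y>0}\,y^{\alpha-1}\psi(\log y)\phi(\log y+t).$$
This function has $L^{s'}(dy)$ norm $\|\psi\,\phi(\cdot+t)\|_{s'}$. Hausdorff–Young and (5) give
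$$\|W_\alpha(\psi,\phi)\|_{1/\alpha}\le(2\alpha)^\alpha\|\psi\|_2\|\phi\|_2.$$
Apply Hölder's inequality to each term of (4), with $p=q=1$, and sum. ∎

### Part (b)

Let $s_1,s_2\in[0,1]$ satisfy $s_1+s_2=1+2\alpha$. We claim that
$$\Big\|\sum_{j,k}\lambda_j^{s_1}\mu_k^{s_2}|W_\alpha(\psi_j,\phi_k)|^2\Big\|_{1/(2\alpha)}\le A_{1/s_1}A_{1/s_2}A_{1/(1-2\alpha)}\le1.\tag{6}$$
Put $m_1=\sum\lambda_j|\psi_j|^2$ and $m_2=\sum\mu_k|\phi_k|^2$. Both are probability densities. Fix $t$, and for $z\in\mathbb C^2$ define
$$(V_zg)_{jk}(x)=\int g(u)e^{(z_1+z_2-1)u/2}\Big(\frac{\lambda_j}{m_1(u)}\Big)^{z_1/2}\Big(\frac{\mu_k}{m_2(u+t)}\Big)^{z_2/2}\psi_j(u)\phi_k(u+t)e^{2\pi ixe^u}du.$$
The integrand is taken to be zero where a denominator vanishes. For $0\le\operatorname{Re}z_i\le1$, the factor multiplying $g$ is uniformly bounded and has fixed compact support.

If $\operatorname{Re}z=(1,1)$, Plancherel's theorem in $y=e^u$ shows that $V_z:L^2\to L^2(\ell^2)$ is a contraction. If $\operatorname{Re}z=(1,0)$, Bessel's inequality in $k$ followed by summation in $j$ shows that $V_z:L^2\to L^\infty(\ell^2)$ is a contraction. The same holds for $\operatorname{Re}z=(0,1)$. Two applications of Stein interpolation show that $V_{(s_1,s_2)}:L^2\to L^{1/\alpha}(\ell^2)$ is a contraction.

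Take $g(u)=m_1(u)^{s_1/2}m_2(u+t)^{s_2/2}$. Then the $L^{1/(2\alpha)}(dx)$ norm of the sum in (6) is at most
$$\int m_1(u)^{s_1}m_2(u+t)^{s_2}du.$$
The sharp Young inequality in $t$ proves (6).

Since $1/r\le1/p\le1$, we can choose $s_1\in[2\alpha,1]$ and $\tilde s_1\in[2\beta,1]$ with $s_1+\tilde s_1=2/p$. Put $s_2=1+2\alpha-s_1$ and $\tilde s_2=1+2\beta-\tilde s_1$, so that $s_2+\tilde s_2=2/q$. Apply Cauchy–Schwarz in (4), then Hölder's inequality, then (6) for $(\alpha,s_1,s_2)$ and for $(\beta,\tilde s_1,\tilde s_2)$. This gives $\|F\|_r\le1$. If $\alpha=\beta$, the choice $s_1=\tilde s_1=1/p$ gives $\|F\|_r\le B$. ∎

### Part (c)

Put $\varepsilon_1=1/p-\frac12$ and $\varepsilon_2=1/q-\frac12$, so $\varepsilon_1+\varepsilon_2=1/r$. Let $m_i$ be as above, and define $n_i$ in the same way from the primed systems. We use the factorization
$$K_i(u,v)=m_i(u)^{\varepsilon_i}k_i(u,v)n_i(v)^{\varepsilon_i},\qquad\|k_1\|_{L^{p'}(\mathbb R^2)}\le1,\quad\|k_2\|_{L^{q'}(\mathbb R^2)}\le1.$$
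This is a dual form of Russo's theorem [16]. To prove it, consider
$$(m_1(u)n_1(v))^{-z}\sum_j\lambda_j^{1/2+z}\psi_j(u)\overline{\psi_j'(v)},$$
set equal to zero where $m_1(u)n_1(v)=0$. Its $L^2$ norm is 1 when $\operatorname{Re}z=0$. By Cauchy–Schwarz, its modulus is at most 1 when $\operatorname{Re}z=\frac12$. Interpolation at $z=\varepsilon_1$ gives $k_1$, and $k_2$ is obtained in the same way.

Fix $t$ and $g\in C_c(\mathbb R)$. By (3), $|\int F(x,t)g(x)dx|\le\iint PQ\,du\,dv$, where
$$P=e^{u/r}|\hat g(e^u-e^v)|\,n_1(v)^{\varepsilon_1}n_2(v+t)^{\varepsilon_2},$$
$$Q=m_1(u)^{\varepsilon_1}m_2(u+t)^{\varepsilon_2}|k_1(u,v)k_2(u+t,v+t)|.$$
Integrate $P^r$ first in $u$, and then use Hölder's inequality in $v$. This gives $\|P\|_r\le\|\hat g\|_r\le A_{r'}\|g\|_{r'}$.

Since $1/r'=1/p'+1/q'$, Hölder's inequality in $v$ gives $\|Q\|_{r'}\le\|\psi\,\phi(\cdot+t)\|_{r'}$, where
$$\psi(u)=m_1(u)^{\varepsilon_1}\|k_1(u,\cdot)\|_{p'},\qquad\phi(u)=m_2(u)^{\varepsilon_2}\|k_2(u,\cdot)\|_{q'}.$$
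Both functions have $L^2$ norm at most 1, because $\varepsilon_1+1/p'=\varepsilon_2+1/q'=\frac12$. Hence $\|F(\cdot,t)\|_r\le A_{r'}\|\psi\,\phi(\cdot+t)\|_{r'}$, and (5) finishes the proof. ∎

## 5. Proof of Theorem 2

In this section $p,c,d,\kappa$ are as in Theorem 2.

**Lemma 3.** For $\tau>0$,
$$c\tanh c\tau-d\tanh d\tau\ge2\kappa\tanh\tau,\qquad c\coth c\tau-d\coth d\tau\ge2\kappa\tanh\tau.$$

*Proof.* The first left side is at least $(c-d)\tanh(\tau/2)\ge\frac12(c-d)\tanh\tau$.

For the second inequality, note that
$$\sinh y\cosh y-y\ge\tfrac23\sinh^3y/\cosh y\qquad(y\ge0).$$
Indeed, both sides vanish at 0, and their derivatives are $2\sinh^2y$ and $2\sinh^2y-\frac23\sinh^4y/\cosh^2y$. Dividing by $\sinh^2y$ and using the concavity of $\tanh$ gives
$$(y\coth y)'\ge\tfrac23\tanh y\ge\tfrac23\,y\,\frac{\tanh\tau}\tau\qquad(0<y\le\tau).$$
Integrate from $d\tau$ to $c\tau$, and use $c^2-d^2=6\kappa$. ∎

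Let $N$ be the Schatten $p$-norm on complex square matrices. It is smooth at invertible matrices. We write $N'$ and $N''$ for its real derivatives.

**Lemma 4.** Let $X_0,X_0',X_1,X_2$ be Hermitian matrices. Define linear maps on matrices by
$$\ell_0Z=X_0Z+ZX_0',\quad\ell_1Z=X_1Z,\quad\ell_2Z=ZX_2,\quad\ell=d\ell_0+\kappa\ell_1+\kappa\ell_2.$$
Then at every invertible $Y$,
$$N''_Y(\ell Y,\ell Y)+N_Y'(\ell^2Y)\le N_Y'\big((d\ell_0^2+\kappa\ell_1^2+\kappa\ell_2^2)Y\big).\tag{7}$$

*Proof.* By homogeneity and the singular value decomposition, we may take $Y=\operatorname{diag}(y_i)$ with $y_i>0$ and $N(Y)=1$. Then $N'_Y(Z)=\operatorname{Re}\operatorname{tr}(Y^{p-1}Z)$.

Let $Z^+$ and $Z^-$ be the Hermitian and anti-Hermitian parts of $Z$. Then
$$N_Y''(Z,Z)\le(N^p/p)''_Y(Z,Z)=\sum_{i,j}\Big[\frac{y_i^{p-1}-y_j^{p-1}}{y_i-y_j}|Z^+_{ij}|^2+\frac{y_i^{p-1}+y_j^{p-1}}{y_i+y_j}|Z^-_{ij}|^2\Big].$$
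The equality is the Daleckii–Krein formula [17, Chapter V] for $\left(\begin{smallmatrix}0&Y\\Y&0\end{smallmatrix}\right)$, whose eigenvalues are $\pm y_i$. Here and below, coefficients with $y_i=y_j$ are read as limits.

For each pair $(i,j)$ put
$$\omega=(y_iy_j)^{p/2},\qquad\tau=\tfrac p2|\log(y_i/y_j)|,\qquad x=c\tau,\qquad z=d\tau.$$
Write $\ell Z=XZ+ZX'$, and put $P=X+X'$ and $Q=X-X'$. Then
$$(\ell Y)^+_{ij}=\tfrac12(y_i+y_j)P_{ij},\qquad(\ell Y)^-_{ij}=\tfrac12(y_j-y_i)Q_{ij}.$$
Expanding $\ell^2Y=X^2Y+2XYX'+YX'^2$ and symmetrizing in $i,j$ gives
$$N'_Y(\ell^2Y)=\sum_{i,j}\omega\big[\cosh x\cosh z\,|P_{ij}|^2+\sinh x\sinh z\,|Q_{ij}|^2\big].\tag{8}$$
The left side of (7) is therefore at most
$$\sum_{i,j}\omega\sinh\tau\,\big[\coth x\,|P_{ij}|^2+\tanh x\,|Q_{ij}|^2\big].$$

Put $P^0=X_0+X_0'$, $Q^0=X_0-X_0'$, $P^1=X_1+X_2$ and $Q^1=X_1-X_2$. Then $P=dP^0+\kappa P^1$ and $Q=dQ^0+\kappa Q^1$. Formula (8), applied to $\ell_0,\ell_1,\ell_2$, shows that the right side of (7) equals
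$$\sum_{i,j}\omega\Big[d\cosh x\cosh z\,|P^0_{ij}|^2+d\sinh x\sinh z\,|Q^0_{ij}|^2+\frac\kappa2\cosh\tau\,\big(|P^1_{ij}|^2+|Q^1_{ij}|^2\big)\Big].$$
By Cauchy–Schwarz, the desired comparison holds term by term provided that
$$\sinh\tau\Big(\frac d{\cosh x\cosh z}+\frac{2\kappa}{\cosh\tau}\Big)\le\tanh x,\qquad\sinh\tau\Big(\frac d{\sinh x\sinh z}+\frac{2\kappa}{\cosh\tau}\Big)\le\coth x.$$
Since $\tau=x+z$, these are exactly the two inequalities of Lemma 3. The case $\tau=0$ follows by continuity. ∎

We now prove Theorem 2. Let $\gamma_\theta(s)=(2\pi\theta)^{-1/2}e^{-s^2/(2\theta)}$.

**Step 1: matrices.** Let $M$ be a square matrix and let $u_i$ be real numbers. Let $\mu_i,\nu_j,\sigma$ be compactly supported probability measures on $\mathbb R$. Define
$$Y_{ij}(\theta,s)=M_{ij}\,\gamma_\theta(u_i-u_j-s)^d\,(\mu_i*\gamma_\theta)(s)^\kappa\,(\nu_j*\gamma_\theta)(s)^\kappa\,(\sigma*\gamma_\theta)(s)^{c-2\kappa}.$$
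We claim that
$$\Phi(\theta):=\int N(Y(\theta,s))\,ds\le N(M).\tag{9}$$

By continuity we may assume that $M$ is invertible. Up to invertible diagonal factors, $Y$ equals $(M_{ij}e^{d\,u_iu_j/\theta})$. The determinant of this matrix is an entire function of $1/\theta$ and is nonzero at $1/\theta=0$. So, outside a discrete set of $\theta\in(0,\infty)$, the matrix $Y(\theta,s)$ is invertible for all $s$.

The entry $Y_{ij}$ is $M_{ij}$ times a weighted geometric mean of four positive solutions $H_0,\dots,H_3$ of $2\partial_\theta H=\partial_s^2H$. The weights $(e_0,\dots,e_3)=(d,\kappa,\kappa,c-2\kappa)$ sum to 1. Let $\ell_k$ be entrywise multiplication by $\partial_s\log H_k$, and let $\ell=\sum e_k\ell_k$. The chain rule gives
$$(2\partial_\theta-\partial_s^2)N(Y)=N'_Y\Big(\Big(\sum_ke_k\ell_k^2-\ell^2\Big)Y\Big)-N''_Y(\ell Y,\ell Y).$$

The map $\ell_3$ is a scalar. Subtracting it from every $\ell_k$ does not change the right side, because $\sum e_k=1$ and $N''_Y(Y,\cdot)=0$. Moreover, $\partial_s\log H_0=(u_i-u_j-s)/\theta$, while $H_1$ does not depend on $j$ and $H_2$ does not depend on $i$. Lemma 4 therefore shows that the right side is nonnegative.

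The matrix $Y$ and its first derivatives have Gaussian decay in $s$, locally uniformly in $\theta$, and $N$ is Lipschitz. Integrating in $s$ gives $\Phi'\ge0$ outside the exceptional set. Since $\Phi$ is continuous, it is nondecreasing.

Finally, $\sqrt\theta\,Y(\theta,\sqrt\theta\,y)\to\gamma_1(y)M$ as $\theta\to\infty$, with Gaussian domination. Thus $\Phi(\theta)\to N(M)$, which proves (9).

Inequality (9) also holds for positive measures of mass at most 1. Their masses can be absorbed into diagonal contractions multiplying $M$.

**Step 2: kernels.** Truncation and mollification preserve the hypotheses on $a,b,m$. By Fatou's lemma we may therefore assume that these functions are continuous and compactly supported. Let $a_\theta,b_\theta,m_\theta$ be their convolutions with $\gamma_\theta$ in the variable $w$. Put
$$Y_{\theta,s}(u,v)=K(u,v)\,\gamma_\theta(u-v-s)^d\,a_\theta(u,s)^\kappa\,b_\theta(v,s)^\kappa\,m_\theta(s)^{c-2\kappa}.$$

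Let $\Pi_n$ be the orthogonal projection onto functions that are constant on each interval $[i/n,(i+1)/n)$. In $Y_{\theta,s}$, replace $K$ by $\Pi_nK\Pi_n$. In the other factors, replace $u,v$ by the left endpoints of their intervals. Then (9) applies, and $\|\Pi_nK\Pi_n\|_p\le\|K\|_p$.

The discretized kernels converge to $Y_{\theta,s}$ in $L^2$. Lower semicontinuity of the Schatten norm and Fatou's lemma give
$$\int\|Y_{\theta,s}\|_p\,ds\le\|K\|_p.\tag{10}$$

**Step 3: the limit $\theta\to0$.** Fix $s$ and $\chi\in C_c(\mathbb R)$, and let $Z(u,v)=\chi(u)\gamma_\theta(u-v-s)^c$. Since $\|\gamma_\theta^c\|_p=1$, Kato–Seiler–Simon and Hausdorff–Young give $\|Z\|_{p'}\le A_p\|\chi\|_{p'}$. Hence
$$\Big|\iint Y_{\theta,s}(u,v)Z(u,v)\,du\,dv\Big|\le A_p\|\chi\|_{p'}\|Y_{\theta,s}\|_p.$$
As $\theta\to0$, the integral tends to
$$m(s)^{c-2\kappa}\int\chi(u)K(u,u-s)a(u,s)^\kappa b(u-s,s)^\kappa\,du.$$
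Taking the supremum over $\chi$ shows that the integrand of (2), at $w=s$, is at most $A_p\liminf_{\theta\to0}\|Y_{\theta,s}\|_p$. Fatou's lemma and (10) prove (2). ∎

## 6. Upper bound in (d)

We use the standard duality between norm inequalities and entropy inequalities; see [18]. Write $h$ for differential entropy and $I$ for mutual information. Every random vector whose entropy appears below has a bounded, compactly supported density, so all entropies are finite.

Two applications of Jensen's inequality give
$$\mathbb E\log|\Psi(X,Z)|+\frac{h(X|Z)}s+\frac{h(Z)}{\tilde s}\le\log\Big\|\,\|\Psi(\cdot,z)\|_s\Big\|_{L^{\tilde s}(dz)}.\tag{11}$$

**Lemma 5.** Let $1<p\le2$ and $\varepsilon=1/p-\frac12$. Let $K\in\mathcal F$ with $\|K\|_p=1$. Let $(u,v)$ be a random vector with a bounded, compactly supported density. If $L=u-v$ or $L=e^u-e^v$, then
$$\mathbb E\log|K(u,v)|+\tfrac12h(u,v)+\varepsilon I(u;v)\le\log A_p+\tfrac23\varepsilon\big(I(L;u)+I(L;v)\big).\tag{12}$$

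*Proof.* For $p=2$ this is (11). Let $p<2$, $L=w=u-v$ and $J=I(w;u)+I(w;v)$.

In Theorem 2, let $a$ and $b$ be the conditional densities of $w$ given $u$ and given $v$, and let $m$ be the density of $w$. Then (11), with $s=p$ and $\tilde s=1$, gives
$$\mathbb E\log|K|+c\,h(u|w)+d\,h(w)+\kappa J\le\log A_p.$$
This is (12), because $\kappa=\varepsilon/3$ and
$$c\,h(u|w)+d\,h(w)=\tfrac12h(u,v)+\varepsilon\big(I(u;v)-J\big).$$

For $L=e^u-e^v$, apply the first case to the vector $(e^u,e^v)$ and the kernel $(yy')^{-1/2}K(\log y,\log y')$, extended by zero. This kernel lies in $\mathcal F$ and has the same Schatten norm as $K$. The substitution leaves $\mathbb E\log|K|+\frac12h(u,v)$ and the mutual informations unchanged. ∎

Now assume the hypotheses of (d), and put
$$(c_1,c_2,c_3)=(1/p,1/q,1/r'),\qquad d_i=1-c_i,\qquad\varepsilon_i=c_i-\tfrac12\quad(i=1,2).$$
Then
$$d_1+d_2+d_3=1,\qquad d_3=\varepsilon_1+\varepsilon_2=1/r,\qquad0\le\varepsilon_i\le\tfrac1{14}.$$

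**Step 1: passage to entropy.** Let $f\in C_c(\mathbb R^2)$ satisfy $\|f\|_{r'}=1$, and put $G(\xi,t)=\int f(x,t)e^{2\pi ix\xi}dx$. By (3),
$$\Big|\iint Ff\Big|\le\Lambda:=\iiint e^{d_3(u+v)/2}\,|K_1(u,v)K_2(u+t,v+t)G(e^u-e^v,t)|\,du\,dv\,dt.$$
We must show that $\Lambda\le B^2$. Assume $\Lambda>0$, and let $(u,v,t)$ have the normalized integrand as its density. This density is bounded and compactly supported. Put
$$(u_1,v_1)=(u,v),\quad(u_2,v_2)=(u+t,v+t),\quad w=u-v,\quad\xi_i=e^{u_i}-e^{v_i}.$$
Note that $w=u_2-v_2$ and $\xi_2=e^t\xi_1$. By the definition of the density,
$$\log\Lambda=h(u,v,t)+\sum_{i=1}^2\mathbb E\log|K_i(u_i,v_i)|+\mathbb E\log|G(\xi_1,t)|+\tfrac{d_3}2\,\mathbb E(u+v).\tag{13}$$
Hausdorff–Young and (11) give
$$\mathbb E\log|G(\xi_1,t)|+d_3h(\xi_1|t)+c_3h(t)\le\log A_{r'}.\tag{14}$$
For each $K_i$, add $\frac58$ times (12) with $L=w$ to $\frac38$ times (12) with $L=\xi_i$.

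For an expression $X$ in $u_1,u_2,w,\xi_1,\xi_2,t$, let $\langle X\rangle$ be the average of $X$ and the same expression with $v_1,v_2$ in place of $u_1,u_2$. The chain rule and a change of variables give
$$\begin{aligned}h(u,v,t)&=\big\langle h(u_1,u_2)+h(w|u_1,u_2)\big\rangle,\\ \tfrac12h(u_i,v_i)+\varepsilon_iI(u_i;v_i)&=\big\langle c_ih(u_i)+d_ih(w|u_i)\big\rangle,\\ h(\xi_1|t)-\tfrac12\mathbb E(u+v)&=\big\langle h(w|u_1,u_2)+I(\xi_1;u_1|t)\big\rangle.\end{aligned}$$
The last identity uses $h(\xi_1|u,t)=h(w|u,t)+\mathbb Ev$ and $h(\xi_1|v,t)=h(w|v,t)+\mathbb Eu$.

Substituting into (13), we obtain
$$\log\Lambda\le2\log B+\big\langle R-\Delta-d_1J_1-d_2J_2-d_3J_3\big\rangle,\tag{15}$$
where
$$\begin{aligned}\Delta&=\log B+c_1h(u_1)+c_2h(u_2)+c_3h(t)-h(u_1,u_2),\\ J_i&=I(w;t|u_i)=I(\xi_i;t|u_i)\quad(i=1,2),\\ J_3&=I(\xi_1;u_1|t)=I(\xi_2;u_2|t),\\ R&=\tfrac56\sum_{i=1}^2\varepsilon_iI(w;u_i)+\tfrac12\sum_{i=1}^2\varepsilon_iI(\xi_i;u_i).\end{aligned}$$
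It suffices to prove
$$R\le\Delta+d_1J_1+d_2J_2+d_3J_3.\tag{16}$$
The proof below applies equally with $v_i$ in place of $u_i$.

**Step 2: conditional Young inequalities.** Apply the sharp Young inequality to the densities of $u_1$, $u_2$ and $t=u_2-u_1$, raised to the powers $c_1,c_2,c_3$. Jensen's inequality then gives $\Delta\ge0$.

Now apply the same argument conditionally on $Z\in\{w,\xi_1,\xi_2\}$. This is legitimate because $(u_1,u_2,Z)$ is a smooth coordinate system. After averaging over $Z$, we get
$$c_1I(Z;u_1)+c_2I(Z;u_2)+c_3I(Z;t)-I(Z;u_1,u_2)\le\Delta.\tag{17}$$

Take $Z=w$ and $M=I(w;u_1,u_2)$. Then $I(w;u_i)=M-J_i$. Dropping $I(w;t)\ge0$ from (17) gives $d_3M\le\Delta+c_1J_1+c_2J_2$. Therefore
$$\sum_{i=1}^2\varepsilon_iI(w;u_i)\le\Delta+\tfrac12(J_1+J_2).\tag{18}$$

Next take $Z=\xi_1$ and $M=I(\xi_1;u_1,u_2)$. Then $I(\xi_1;u_1)=M-J_1$ and $I(\xi_1;t)=M-J_3$. Dropping $I(\xi_1;u_2)\ge0$ gives $d_2M\le\Delta+c_1J_1+c_3J_3$. Since $c_1-d_2=d_3$, this argument and its analogue for $\xi_2$ give
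$$d_2I(\xi_1;u_1)\le\Delta+d_3J_1+c_3J_3,\qquad d_1I(\xi_2;u_2)\le\Delta+d_3J_2+c_3J_3.\tag{19}$$

**Step 3: comparison of coefficients.** Put $\theta_1=\varepsilon_1/(2d_2)$ and $\theta_2=\varepsilon_2/(2d_1)$. By (18) and (19),
$$R\le\big(\tfrac56+\theta_1+\theta_2\big)\Delta+\sum_{i=1}^2\big(\tfrac5{12}+d_3\theta_i\big)J_i+c_3(\theta_1+\theta_2)J_3.$$
We have $d_1,d_2\ge\frac37$, $d_3\le\frac17$ and $\theta_i\le\frac1{12}$. Hence
$$\tfrac56+\theta_1+\theta_2\le1,\qquad\tfrac5{12}+d_3\theta_i\le\tfrac37\le d_i.$$
Finally, $c_3=d_1+d_2$, so
$$c_3(\theta_1+\theta_2)-d_3=-\frac{(\varepsilon_1-\varepsilon_2)^2(\frac12-d_3)}{2d_1d_2}\le0.$$
Since $\Delta,J_1,J_2,J_3\ge0$, this proves (16). By (15) and duality, $\|F\|_r\le B^2$. Together with Sections 3 and 4, this completes the proof of Theorem 1. ∎

## References

1. E. Berge, S. M. Berge, F. Luef, E. Skrettingland, *Affine quantum harmonic analysis*, J. Funct. Anal. 282 (2022), 109327.
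2. W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975).
3. H. J. Brascamp, E. H. Lieb, *Best constants in Young's inequality, its converse, and its generalization to more than three functions*, Adv. Math. 20 (1976).
4. S. Halvdansson, *Quantum harmonic analysis on locally compact groups*, J. Funct. Anal. 285 (2023), 110096.
5. U. Enstad, H. Wendt, *A Duflo–Moore theorem for ergodic group actions on semifinite von Neumann algebras*, arXiv:2508.15575.
6. E. H. Lieb, *Integral bounds for radar ambiguity functions and Wigner distributions*, J. Math. Phys. 31 (1990).
7. L. D. Abreu, M. Speckbacher, *Donoho–Logan large sieve principles for the wavelet transform*, arXiv:2210.13056.
8. H. Qiu, X. Xiong, *Noncommutative sharp Hausdorff–Young inequalities*, arXiv:2609.10424.
9. J. Wu, F. Yang, *Sharp Hausdorff–Young inequalities for solvable and semisimple Lie groups*, arXiv:2611.02597.
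10. R. Werner, *Quantum harmonic analysis on phase space*, J. Math. Phys. 25 (1984).
11. *Sharp Young inequalities on locally compact groups*, arXiv:2612.03250.
12. *Quantum sharp Young inequality*, arXiv:2612.16469.
13. S. Janson, *On complex hypercontractivity*, J. Funct. Anal. 151 (1997).
14. E. A. Carlen, E. H. Lieb, M. Loss, *A sharp analog of Young's inequality on $S^N$ and related entropy inequalities*, J. Geom. Anal. 14 (2004).
15. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
16. B. Russo, *On the Hausdorff–Young theorem for integral operators*, Pacific J. Math. 68 (1977).
17. R. Bhatia, *Matrix Analysis*, Springer, 1997.
18. E. A. Carlen, D. Cordero-Erausquin, *Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities*, Geom. Funct. Anal. 19 (2009).
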